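# Quantal Two-Centre Coulomb Problem treated by Summation of the Phase-Integral Series. Exact Quantization Conditions in Terms of Complete Elliptic Integrals. Proof of Convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phase-integral series of the two-centre Coulomb problem, whose terms are complete elliptic integrals, is turned into a convergent sequence by exponentiation and multiplication by explicit numerical weights. For equal charges the resulting quantization conditions are exact for every bound state at every internuclear distance. They have no spurious roots in an explicit region containing the spectrum. The energy and the separation constant obtained from $N$ terms converge faster than any power of $1/N$. The same holds for unequal charges, with one algebraic proviso when $m\neq0$.

## 1. Introduction

In a series of three papers [1–3], Athavan, N. Fröman, P. O. Fröman and Lakshmanan applied the phase-integral method to an electron in the field of two fixed charges $Z_1,Z_2>0$. The second paper [2] concerns $Z_1=Z_2$ and gives the first- and third-order quantization conditions in terms of complete elliptic integrals. These conditions are approximate. The errors of the energies in Tables I and II of [2] range from $4\times10^{-5}$ to $5\times10^{-2}$ atomic units.

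The low states of $H_2^+$ contain no small parameter, and raising the order does not remove the error, since the series can diverge (see sec. 7). We prove that the elliptic integrals nevertheless determine the spectrum exactly. Exact equations of a different kind, based on continued fractions, have long been known [4]. Our concern is the phase-integral conditions themselves.

Semiclassical quantization of $H_2^+$ has also been carried out by Strand and Reinhardt and by Price and Greene [5]. Graffi *et al.* [6] analysed rigorously the Borel summation of the expansion for large internuclear distance. Higher-order contour integrals for equations of the present type are treated in [7,8], and Meynig [8] obtained and tested numerically a first exponentially small correction for the spheroidal equation.

Our method rests on three earlier ideas. The first is Borel summation of exponentiated contour integrals, due to Voros [9] and extended to simple poles in [10]. The sums are known to be quotients of Wronskians when $\hbar$ is sufficiently small [11]. The second is the construction of convergent Liouville–Green expansions of individual solutions, by Dunster, Lutz and Schäfke and by Nemes [12]. The third is conformal mapping of the Borel plane [13].

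These results do not by themselves reach a given state of $H_2^+$, because a quotient of Wronskians may have poles that prevent summation at the physical value of $\hbar$. We find quotients that are free from this obstruction and that determine the spectrum. To our knowledge, convergent phase-integral conditions for this problem have not been given before.

In sec. 2 we describe the quasiclassical geometry and the contour integrals, and in sec. 3 the summation. The exact conditions, eqs. (4.4) and (5.7), are derived in secs. 4 and 5. Spurious roots are excluded in sec. 6, and the complete result is stated in sec. 7.

We use the base functions of [2] with $\Lambda=0$, for all values of $m$. Their parameters $C$ and $\tilde C$ need no adjustment, since the limiting eigenvalues do not depend on them.

## 2. Quasiclassical geometry

### 2.1 The separated equations and the admissible parameters

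Let $r_{12}$ be the internuclear distance, $m$ the absolute value of the magnetic quantum number, and $p^2=-\frac12Er_{12}^2$ with $p>0$. Put $\lambda=-A'$, where $A'$ is the reduced separation constant of [2]. Both separated equations have the form

$$[(z^2-1)X']'+(U-\lambda)X=0,\qquad U(z)=\sigma z-p^2(z^2-1)-\frac{m^2}{z^2-1}.\tag{2.1}$$

For the $\xi$-equation, $z>1$ and $\sigma=r_{12}(Z_1+Z_2)$. For the $\eta$-equation, $|z|<1$ and, with a suitable orientation, $\sigma=r_{12}|Z_1-Z_2|$. A bound state is a pair $(p,\lambda)$ for which both equations have bounded nontrivial solutions. We write

$$\mu=\frac{\sigma}{2p},\qquad \hat U(z)=U(z)-\frac14-\frac1{2(z+1)}.$$

Let $X$ be regular at $z=1$ and decay exponentially. Expanding $\int_1^\infty(z^2-1)|X'+X/(2z+2)|^2dz\ge0$ gives the Hardy inequality

$$\int_1^\infty(z^2-1)|X'|^2dz\ge\int_1^\infty\Big(\frac14+\frac1{2(z+1)}\Big)|X|^2dz.\tag{2.2}$$

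We call $(p,\lambda)$ *admissible* if

$$\lambda>U(z)\ \text{ for some } |z|<1\quad(\eta\text{-equation}),\tag{2.3a}$$

$$\lambda<\hat U(z)\ \text{ for some } z>1,\quad\text{and}\quad\mu>m\quad(\xi\text{-equation}).\tag{2.3b}$$

*Every bound state is admissible.* The inequalities for $\lambda$ follow on multiplying (2.1) by $X$, integrating, and using (2.2). For the last inequality, note that the Hamiltonian is a convex combination of two hydrogenic Hamiltonians of charge $Z=Z_1+Z_2$, both centred on the axis. Hence $E\ge-Z^2/[2(m+1)^2]$, that is, $\mu\ge m+1$.

From (2.3a) it follows that $\lambda+\sigma>0$ in both equations. Only admissible pairs are considered below.

We put $X=(z^2-1)^{m/2}v$ and introduce an auxiliary parameter $\kappa$:

$$(z^2-1)v''+2(m+1)zv'+[m(m+1)+C-\kappa^2P]v=0,\qquad P(z)=p^2(z^2-1)-\sigma z+\lambda+C.\tag{2.4}$$

The physical equation corresponds to $\kappa=1$. The base function of [2] is given by $Q^2=-P/(z^2-1)$, where $C$ stands for $\tilde C$ in the $\xi$-equation.

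We assume that $P(-1)>0$ and that the four *transition points*, namely $\pm1$ and the zeros $z_1,z_2$ of $P$, are distinct. This holds for every $C>0$ with at most two exceptions.

Define

$$w(z)=\int_{-1}^z\Big(\frac{P}{z^2-1}\Big)^{1/2}dz,\qquad \Theta=(z^2-1)^{-(m+1)/2}(w')^{-1/2}.$$

The roots are positive for $z<-1$ and are continued through the upper half-plane. The substitution $v=\Theta u(w)$ gives

$$u_{ww}=(\kappa^2+V)u,\qquad V=\frac1P\Big(\frac{m^2-1}{z^2-1}-C\Big)-(w')^{-3/2}\frac{d^2}{dz^2}(w')^{-1/2}.\tag{2.5}$$

The function $V$ is rational in $z$. It is $O(w^{-2})$ at infinity, $O((w-w(e))^{-2})$ at a transition point $e$, and regular elsewhere.

### 2.2 The four configurations of the zeros of $Q^2$

Since $P(-1)>0$ and $z_1+z_2\ge0$, real zeros lie to the right of $-1$. There are thus four cases. The table defines three positive numbers $\alpha,\beta,\mathcal K$.

| Case | Zeros | Values of $w$ |
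|---|---|---|
| I (subbarrier) | $-1<z_1<z_2<1$ | $w(z_1)=i\alpha$, $\ w(z_2)=\mathcal K+i\alpha$, $\ w(1)=\mathcal K+i(\alpha-\beta)$ |
| II (superbarrier) | $z_2=\bar z_1$, $\ \operatorname{Im}z_1>0$ | $w(z_1)=-\mathcal K+i\alpha$; for $\beta$ see below |
| III | $-1<z_1<1<z_2$ | $w(z_1)=i\alpha$, $\ w(1)=\mathcal K+i\alpha$, $\ w(z_2)=\mathcal K+i(\alpha+\beta)$ |
| IV | $1<z_1<z_2$ | $w(1)=i\alpha$, $\ w(z_1)=-\mathcal K+i\alpha$, $\ w(z_2)=-\mathcal K+i(\alpha+\beta)$ |

For $Z_1=Z_2$ the $\eta$-equation belongs to case I or II. For $\tilde C\le\frac14$ the $\xi$-equation belongs to case III or IV, because (2.3b) makes $P$ negative somewhere on $z>1$.

In cases I, III and IV, $w$ is a Schwarz–Christoffel map of the upper half-plane. The boundary of the image runs along the negative real axis to $0$, passes through the three listed vertices, and continues horizontally to the right. The lower half-plane corresponds to the mirror image of this polygon.

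In case II three Stokes lines, on which $\operatorname{Im}w$ is constant, leave $z_1$. They cannot meet the half-lines $z\le-1$ and $z\ge1$, which are themselves Stokes lines. The upper half-plane contains no pole of $Q^2$ and no other zero. The theory of trajectories, in particular Teichmüller's lemma [14, §14], therefore excludes a closed or recurrent line. It also excludes two lines ending on $(-1,1)$, and two lines tending to infinity in the same direction.

Hence one line tends to $-\infty$, one tends to $+\infty$, and one meets $(-1,1)$ at a point $z_0$. They divide the upper half-plane into three domains, which $w$ maps onto a half-plane and two half-strips. The *left* half-strip has base $(-1,z_0)$ and width $\alpha$. The *right* one has base $(z_0,1)$ and width $\beta$. The line from $z_0$ to $z_1$ has $w$-length $\mathcal K$.

From $w=pz-\mu\ln z+\text{const}+o(1)$ at infinity we obtain

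$$\pi\mu=\alpha-\beta\quad\text{(I, II)},\qquad \pi\mu=\alpha+\beta\quad\text{(III, IV)}.\tag{2.6}$$

The numbers $\alpha,\beta,\mathcal K$ are real or imaginary parts of integrals of $Q$ between transition points. They are thus complete elliptic integrals of the kind evaluated in [2,3].

### 2.3 The contour integrals of arbitrary order

Equation (2.5) has the formal solutions $Y^{-1/2}\exp(\pm\kappa\int Y\,dw)$, where $Y=1+\sum_{n\ge1}Y_{2n}\kappa^{-2n}$ is determined recursively by

$$\kappa^2(Y^2-1)=V-Y^{1/2}(Y^{-1/2})_{ww}.$$

Each $Y_{2n}$ is rational in $z$, is $O(z^{-2})$ at infinity, and has poles only at transition points. The contribution of order $2n+1$ is

$$\Omega_n=\int_{-1}^{z_*}Y_{2n}\,dw,\qquad z_*=z_1\ \text{(I, II)},\qquad z_*=1\ \text{(III, IV)}.\tag{2.7}$$

The path lies in the upper half-plane, and in case II in the left half-strip. As usual, the integral means half the integral round a loop enclosing the path.

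To evaluate (2.7) put $T=(z^2-1)P$, so that $dw=P\,dz/\sqrt T$. Since $PY_{2n}$ is bounded at infinity, partial fractions reduce $\Omega_n$ to the integrals $I_l=\int(z-e)^{-l}dz/\sqrt T$, where $l\ge0$ and $e$ is a transition point. Write $T=\sum_{j=1}^4T_j(z-e)^j$. Differentiation of $(z-e)^{-l}\sqrt T$ gives

$$\sum_{j=1}^4(j-2l)\,T_j\,I_{l+1-j}=0.$$

For $l\ge2$ this expresses $I_l$ through $I_0$ and $I_1$, the coefficient of $I_{-1}$ being zero when $l=2$. Weierstrass' substitution $(z-e)^{-1}=(4\wp-T_2/3)/T_1$ [15] yields

$$I_0=\omega,\qquad I_1=-\frac{4\zeta(\omega)+T_2\,\omega/3}{T_1},$$

where $\omega$ is a half-period. Every $\Omega_n$ is therefore a combination, with algebraic coefficients, of complete elliptic integrals of the first and second kinds. This reduction is classical; compare [7,8].

## 3. Summation of the phase-integral series

Below, $M$ and $c$ denote positive constants whose values may change. All constructions vary continuously with $(p,\lambda)$ within each of the four cases, so the constants can be chosen locally uniformly in $(p,\lambda)$.

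### 3.1 The Wronskian belonging to a straight line in the $w$-plane

A *$\theta$-line* is a curve in the $z$-plane along which the continuation of $w$ traverses a full straight line of direction $e^{i\theta}$. We require that it avoids the transition points and that $z\sim\pm w/p$ at its ends. Then $V$ is analytic and $O((1+|w|^2)^{-1})$ in a strip about the straight line. Put $J=\int|V\,dw|$ along the line.

Suppose that, as $\theta\to0$, a family of $\theta$-lines passes near the transition points a bounded number of times, at $w$-distances at least $c|\theta|$. The behaviour of $V$ stated after (2.5) then gives

$$J\le M/|\theta|.\tag{3.1}$$

For $\operatorname{Re}(\kappa e^{i\theta})>0$, let $u_-\sim e^{\kappa w}$ at the initial end and $u_+\sim e^{-\kappa w}$ at the final end. Write $u_+u_-'-u_+'u_-=2\kappa\,a(\kappa)$. With $u_+=e^{-\kappa w}h$ one has

$$h(w)=1+\int_w^\infty\frac{1-e^{-2\kappa(y-w)}}{2\kappa}V(y)h(y)\,dy,\qquad a=1+\frac1{2\kappa}\int Vh\,dw.\tag{3.2}$$

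Iteration gives

$$|a-1|\le e^{J/|\kappa|}-1.\tag{3.3}$$

The asymptotic expansions of $u_\pm$ are the formal solutions normalized at the two ends [16, ch. 10]. Their Wronskian yields

$$\ln a(\kappa)\sim\sum_{n\ge1}\kappa^{1-2n}\int Y_{2n}\,dw.\tag{3.4}$$

Let $\mathcal L_\theta$ be the class of functions which, for large $\operatorname{Re}(\kappa e^{i\theta})$, have the form

$$1+\int_0^{\infty e^{i\theta}}e^{-\kappa t}b(t)\,dt,$$

with $b$ analytic and of at most exponential growth within a fixed distance of the ray of integration. This class contains the rational functions that equal $1$ at infinity. It is closed under products and real powers, because $|b|\le Me^{c|t|}$ implies $|b^{*n}|\le M^n|t|^{n-1}e^{c|t|}/(n-1)!$ for the convolution powers.

*The function $a$ belongs to $\mathcal L_\theta$.* This is essentially contained in [12], but there is a short direct proof. In the $n$th iterate of (3.2), with ordered integration points $w_1,\dots,w_n$, insert

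$$\frac1\kappa=\int_0^{\infty e^{i\theta}}e^{-\kappa t_1}dt_1,\qquad \frac{1-e^{-2\kappa(w_j-w_{j-1})}}{\kappa}=\int_0^{2(w_j-w_{j-1})}e^{-\kappa t_j}dt_j.$$

Put $t=t_1+\dots+t_n$, $\ s_jt=t_2+\dots+t_j$ and $w_j=x_j+s_jt/2$. The result is

$$b(t)=\sum_{n\ge1}\frac{t^{n-1}}{2^n}\int_{0=s_1\le s_2\le\dots\le s_n\le1}ds\int_{x_1<\dots<x_n}dx\ \prod_{j=1}^nV\big(x_j+\tfrac12s_jt\big),$$

where the $x_j$ are ordered along the line. For $t$ in a strip each $x_j$-integration contributes at most a constant. The $n$th term is thus analytic and bounded by $M^n|t|^{n-1}/(n-1)!$, which proves the assertion.

### 3.2 The weights

Let $f(\kappa)\sim\sum c_n\kappa^{-n}$ with $c_0=1$. We say that $f$ has *property $S_+$* if there are $\gamma\in(0,1)$ and $M$ such that, for all sufficiently small $\theta>0$:

1. $f\in\mathcal L_\theta$;
2. $f$ is analytic in the half-plane $\Pi_\theta=\{\operatorname{Re}(\kappa e^{i\theta})\ge\gamma\}$, and $|f-1|\le e^{M/|\theta|}/|\kappa|$ there.

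Property $S_-$ is the same statement for $\theta<0$.

Assume $S_+$, and put $B(t)=\sum c_nt^n/n!=1+\int_0^tb$. By condition 1, $B$ is analytic in a disc about $0$ and in a sector $0<\arg t<\text{const}$. The continuations for different $\theta$ agree, since their domains are convex and contain $0$. On the ray $\arg t=\theta$, Laplace inversion and condition 2 give

$$B(t)=1+\frac1{2\pi i}\int_{\partial\Pi_\theta}e^{\kappa t}\,\frac{f(\kappa)-1}{\kappa}\,d\kappa,\qquad\text{so that}\qquad |B(t)|\le e^{M/\theta+\gamma|t|}.\tag{3.5}$$

Fix $\gamma'\in(\gamma,1)$ and take $\theta$ so small that $\cos\theta\ge(1+\gamma')/2$. The identity $f=\kappa\int e^{-\kappa t}B\,dt$ then extends analytically to $\kappa=1$:

$$F\equiv f(1)=\int_0^{\infty e^{i\theta}}e^{-t}B(t)\,dt.$$

We now introduce

$$t(x)=\theta e^{i\theta}\big[(1-x)^{-\theta/4}-1\big],\qquad W_{Nn}=\frac1{n!}\int_0^1\big[t(x)^n\big]_N\,e^{-t(x)}\,t'(x)\,dx,\tag{3.6}$$

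where $[\ \cdot\ ]_N$ is the Taylor polynomial of degree $N$ at $x=0$, and we put

$$F_N=\sum_{n=0}^NW_{Nn}\,c_n.\tag{3.7}$$

If $B(t(x))=\sum B_jx^j$, then $F_N$ is the $N$th partial sum of $\sum_jB_j\int_0^1x^je^{-t}t'\,dx$.

The disc $|x|<1$ is mapped into a sector with vertex $-\theta e^{i\theta}$ and half-angle $\pi\theta/8$. By the sine rule, the part of this sector outside $|\arg t-\theta|\le\theta/2$ lies in $|t|\le4\theta$. For small $\theta$ the bound (3.5) therefore holds, with a new $M$, on the whole image of the disc.

Put $R(x)=|t(x)|$ for $0<x<1$. The Taylor coefficients of $t(x)$ have a common phase, so Cauchy's inequality gives

$$|B_j|\le e^{M/\theta}x^{-j}e^{\gamma R(x)}\qquad(0<x<1).$$

Choose for $x$ the point $x_j$ at which $x^je^{-\gamma'R(x)}$ is largest. Then

$$|B_j|\int_0^1x^j|e^{-t}t'|\,dx\le\frac{e^{M/\theta}}{\cos\theta-\gamma'}\,e^{-(\gamma'-\gamma)R(x_j)}.$$

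At the maximum, $j=\gamma'x_jR'(x_j)\le(1-x_j)^{-1-\theta/4}$, whence $R(x_j)\ge\theta(j^{\theta/5}-1)$. Termwise integration is thus permitted, and for all small $\theta$ and all $N$

$$|F-F_N|\le e^{M/\theta}\sum_{j>N}\exp\big(-c\,\theta j^{\theta/5}\big).\tag{3.8}$$

For fixed small $\theta$ the error is $O(\exp(-c_\theta N^{\theta/5}))$. To obtain weights that involve no knowledge of $f$, we take instead

$$\theta=(\ln N)^{-1/2},\qquad N\ge3.\tag{3.9}$$

For $j>N$ we then have $\theta j^{\theta/5}\ge\theta(\theta\ln j/5)^5/5!\ge c\ln^2j$. Hence

$$|F-F_N|\le Me^{-c\ln^2N}.\tag{3.10}$$

With the choice (3.9), the $W_{Nn}$ are pure numbers. If $f$ has property $S_-$, the same estimates hold with the complex conjugate weights.

### 3.3 The four local solutions

For two solutions of (2.4) the expression

$$\{v_1,v_2\}=(z^2-1)^{m+1}(v_1v_2'-v_1'v_2)$$

is constant. It equals the Wronskian of the corresponding functions $u(w)$.

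Let $\varphi_\pm$ be the solutions analytic at $\pm1$ with $\varphi_\pm(\pm1)=1$. Let $\chi\sim\Theta e^{\kappa w}$ and $\psi\sim e^{-\kappa pz}z^{\kappa\mu-m-1}$ be the solutions that, for $\kappa>0$, decay at $-\infty$ and $+\infty$, respectively. They depend analytically on $\kappa$, and these asymptotic forms hold for $|\arg(-\kappa z)|<3\pi/2$ and $|\arg(\kappa z)|<3\pi/2$, respectively [16, ch. 7]. All four solutions are continued through the upper half-plane.

A second solution near $\pm1$ is $\varphi_\pm\int(z^2-1)^{-m-1}\varphi_\pm^{-2}dz$. A positive circuit round $\pm1$ therefore changes any solution $v$ into

$$\mathcal M_\pm v=v+2\pi i\,\delta_\pm\{\varphi_\pm,v\}\,\varphi_\pm,\qquad \delta_\pm(\kappa)=\operatorname*{Res}_{z=\pm1}\frac1{(z^2-1)^{m+1}\varphi_\pm^2}.\tag{3.11}$$

The $j$th Taylor coefficient of $\varphi_\pm$ is a polynomial of degree $j$ in $\kappa^2$. Its leading term is obtained from the Bessel-type equation $yv_{yy}+(m+1)v_y=\frac12\kappa^2P(\pm1)v$, where $y=\pm z-1$. Thus $\delta_\pm$ is a polynomial in $\kappa^2$:

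$$\delta_\pm=\pm\frac{[-\kappa^2P(\pm1)]^m}{2^{2m+1}(m!)^2}+\text{lower powers}.\tag{3.12}$$

For $m=0$ one has $\delta_\pm=\pm\frac12$.

## 4. Cases I and II: no zero of $Q^2$ on $z>1$

### 4.1 The quantity $F$ pertaining to the $\eta$-equation: Subbarrier and superbarrier cases

We consider the quotient

$$d(\kappa)=\frac{\{\psi,\mathcal M_-\chi\}}{\{\psi,\chi\}}.$$

Its denominator never vanishes, because one of $\psi,\chi$ is dominant and the other recessive in part of their common sector. On $(-1,1)$, $\mathcal M_-\chi$ is the continuation of $\chi$ through the lower half-plane.

In case I take $\theta>0$ and the line through $w=\frac12\mathcal K-i\alpha$. It comes from infinity in the lower half-plane, crosses $(z_1,z_2)$, and goes to infinity in the upper half-plane.

In case II take $\theta<0$ with $\tan|\theta|<\min(\alpha,\beta)/\mathcal K$, and the line through $w=-i\alpha$. It starts in the upper half-plane domain, crosses the left half-strip and its mirror image, and reaches $z_0$ from below. It then crosses the right half-strip and its mirror image, and ends in the lower half-plane domain.

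In both cases we have a $\theta$-line satisfying (3.1). Where it crosses $(-1,1)$, the solution $\Theta u_-$ is $\mathcal M_-\chi$, and $\Theta u_+$ is a multiple of $\psi$.

Closed by a large arc through the upper half-plane, the line encircles $-1$ and $z_1$ once in the positive sense. Round this loop $\Theta$ is multiplied by $(-1)^{m+1}$, and $w$ changes by $-2w(z_1)$. We evaluate $\{\psi,\chi\}$ from the asymptotic forms at the final end of the line and obtain

$$d(\kappa)=(-1)^{m+1}e^{-2\kappa w(z_1)}f(\kappa),\qquad f=a.\tag{4.1}$$

The large arc does not contribute to $\int Y_{2n}dw$. Hence (3.4) shows that the expansion of $f$ is

$$\sum_{n\ge0}c_n\kappa^{-n}=\exp\Big(-2\sum_{n\ge1}\Omega_n\kappa^{1-2n}\Big).\tag{4.2}$$

By sec. 3.1, and in particular (3.1) and (3.3), $f$ has property $S_+$ in case I and $S_-$ in case II.

### 4.2 The quantization condition

Put $\kappa=1$. On $z>1$ the solution $e^{-i\pi\mu}\chi$ has a real leading term. Its imaginary part is therefore recessive:

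$$\operatorname{Im}(e^{-i\pi\mu}\chi)=S\psi,\tag{4.3}$$

with a real constant $S$. In particular, $\{\psi,e^{-i\pi\mu}\chi\}$ is real. The numbers $\{\varphi_-,\chi\}$ and $\{\varphi_+,\psi\}$ are also real.

On $(-1,1)$ we have $\psi=\mathcal M_+\bar\psi$, so that $\operatorname{Im}\psi=\pi\delta_+\{\varphi_+,\psi\}\varphi_+$. Inserting (3.11) into $d$, we find

$$\operatorname{Re}\big[e^{i\pi\mu}(d-1)\big]=-\frac{2\pi^2\,\delta_+\delta_-\{\varphi_-,\chi\}\{\varphi_+,\psi\}}{\{\psi,e^{-i\pi\mu}\chi\}}\ \{\varphi_+,\varphi_-\}.$$

The $\eta$-equation has a bounded solution precisely when $\{\varphi_+,\varphi_-\}=0$. With (2.6) and (4.1) this gives the exact condition

$$\boxed{\ \operatorname{Re}\big[e^{-i(\alpha+\beta)}F\big]=(-1)^{m+1}\cos(\alpha-\beta)\times\begin{cases}1&\text{(I)}\\ e^{-2\mathcal K}&\text{(II)}\end{cases}\ }\tag{4.4}$$

For $Z_1=Z_2$ one has $\alpha=\beta$. In case I no barrier integral occurs in (4.4). The splitting of the gerade and ungerade levels is then produced entirely by the sum $F$ of the series belonging to one well.

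## 5. Cases III and IV: at least one zero of $Q^2$ on $z>1$

Here we use the quotient

$$g(\kappa)=\frac{\{\varphi_+,\chi\}}{\{\varphi_-,\chi\}}.$$

Its denominator belongs to the unphysical interval $z<-1$, where the Coulomb term is repulsive. This makes it possible to locate the poles of $g$.

### 5.1 The zeros of $\{\varphi_-,\chi\}$

Suppose that $\{\varphi_-,\chi\}=0$ with $\operatorname{Re}\kappa>0$. Then $X(z)=(z^2-1)^{m/2}\chi(-z)$ is regular at $z=1$ and decays exponentially, and (2.4) gives

$$\int_1^\infty\Big[(z^2-1)|X'|^2+\Big(\frac{m^2}{z^2-1}-C+\kappa^2P(-z)\Big)|X|^2\Big]dz=0.\tag{5.1}$$

Since $P(-z)\ge P(-1)>0$, the imaginary part shows that $\kappa$ is real. Then (2.2) gives $\kappa^2P(-1)\le C-\frac14$. But $P(-1)=\lambda+\sigma+C>C$. Hence

$$\{\varphi_-,\chi\}\ne0\quad\text{for }\operatorname{Re}\kappa>\kappa_*,\qquad \kappa_*=\Big[\frac{\max(C-\frac14,0)}{P(-1)}\Big]^{1/2}<1.\tag{5.2}$$

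This argument applies in all four cases.

### 5.2 The quantity $F$ pertaining to the $\xi$-equation

Let $|\theta|$ be small, with $\tan|\theta|<\alpha/\mathcal K$. The ray from $w(-1)=0$ in the direction $-e^{i\theta}$ reaches infinity without meeting a transition point, for either sign of $\theta$. The same is true of the ray from $w(1)$, provided that $\theta<0$ in case III and $\theta>0$ in case IV. In case IV the latter ray crosses the real axis once, at a point $z<-1$.

Near $\pm1$, $z$ is an even analytic function of $w-w(\pm1)$. Each ray, traversed inwards and then outwards, is therefore a full straight line. A small parallel displacement turns it into a $\theta$-line that passes clockwise round $\pm1$. At $+1$ we take the displacement to be $\frac12\mathcal K\sin|\theta|$, so that (3.1) holds. Let $a_\pm$ be the functions $a$ of these two lines.

Between the two ends, $w$ changes into $2w(\pm1)-w$, and $\Theta$ into $-i(-1)^{m+1}\Theta$. Hence

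$$\chi=\Theta u_-,\qquad \mathcal M_\pm\chi=i(-1)^{m+1}e^{2\kappa w(\pm1)}\Theta u_+.$$

By (3.11), $\{\chi,\mathcal M_\pm\chi\}=-2\pi i\delta_\pm\{\varphi_\pm,\chi\}^2$. Consequently

$$\pi\,\delta_\pm\{\varphi_\pm,\chi\}^2=(-1)^{m+1}\kappa\,e^{2\kappa w(\pm1)}\,a_\pm(\kappa).\tag{5.3}$$

Division gives

$$g=\pm\,i\Big[\frac{P(-1)}{P(1)}\Big]^{m/2}e^{\kappa w(1)}f,\qquad f^2=\rho\,\frac{a_+}{a_-},\qquad \rho(\kappa)=-\Big[\frac{P(1)}{P(-1)}\Big]^m\frac{\delta_-}{\delta_+}.\tag{5.4}$$

By (3.12), $\rho$ is rational with $\rho(\infty)=1$, and $\rho\equiv1$ for $m=0$. The first formula in (5.4) defines $f$, the sign being chosen so that $f\to1$ as $\kappa\to+\infty$.

The integrals of $Y_{2n}dw$ along the two lines differ by $2\Omega_n$. The expansion of $f$ is therefore

$$\sum_{n\ge0}c_n\kappa^{-n}=\rho(\kappa)^{1/2}\exp\Big(\sum_{n\ge1}\Omega_n\kappa^{1-2n}\Big).\tag{5.5}$$

We now verify the two conditions of sec. 3.2. The closure properties of $\mathcal L_\theta$ give $f\in\mathcal L_\theta$.

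For the second condition, apply (3.3) to $a_-$ with two fixed small directions $\pm\theta_1$. This gives a radius $\kappa_1$, independent of $\theta$, such that

$$a_-\ne0,\qquad |\rho/a_--1|\le M/|\kappa|\qquad\text{for }|\kappa|\ge\kappa_1,\quad|\arg\kappa|<\tfrac\pi2+\theta_1.$$

By (5.3), $\{\varphi_-,\chi\}\neq0$ in this region.

Fix $\kappa_*<\gamma_1<\gamma<1$. For small $|\theta|$ the rest of $\Pi_\theta$ lies in the compact set $|\kappa|\le\kappa_1$, $\operatorname{Re}\kappa\ge\gamma_1$. There $f$ is analytic and bounded, by (5.2). Thus $f$ is analytic in all of $\Pi_\theta$.

Finally, (3.1) and (3.3) applied to $a_+$ give $|f|\le e^{M/|\theta|}$ in $\Pi_\theta$, and $|f-1|\le M/|\theta\kappa|$ for $|\kappa|\ge M/|\theta|$. Therefore $f$ has property $S_-$ in case III and $S_+$ in case IV.

### 5.3 The quantization conditions

Put $\kappa=1$. From (4.3), and from $\bar\chi=\mathcal M_-\chi$ on $(-1,1)$, we obtain

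$$\operatorname{Im}(e^{-i\pi\mu}g)=\frac{S}{\{\varphi_-,\chi\}}\{\varphi_+,\psi\},\qquad \operatorname{Im}g=-\pi\delta_-\{\varphi_+,\varphi_-\}.\tag{5.6}$$

The $\xi$-equation has a bounded solution precisely when $\{\varphi_+,\psi\}=0$. Note that $P(1)<0$ in case III and $P(1)>0$ in case IV. Putting $\nu=m$ in case III and $\nu=0$ in case IV, we obtain from (2.6), (5.4) and (5.6) the exact conditions

$$\boxed{\ \operatorname{Re}\big[i^\nu e^{-i\beta}F\big]=0\quad(\xi\text{-equation}),\qquad \operatorname{Re}\big[i^\nu e^{i\alpha}F\big]=0\quad(\eta\text{-equation}).\ }\tag{5.7}$$

The second condition is needed only for unequal charges. If $F$ is replaced by its first term $1$, the first condition reduces to the familiar rule $\beta=(s+\frac12+\frac\nu2)\pi$ with integer $s$.

## 6. Absence of spurious roots

Conditions (4.4) and (5.7) have been shown to be necessary. They are sufficient if the factors multiplying $\{\varphi_+,\varphi_-\}$ in the $\eta$-conditions and $\{\varphi_+,\psi\}$ in the $\xi$-condition do not vanish. Throughout this section $\kappa=1$.

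By (5.2), $\{\varphi_-,\chi\}\neq0$. We show next that $\delta_-\ne0$ for the $\eta$-equation and $S\neq0$ for the $\xi$-equation.

Insert $v=(z-1)^{-m}e^{\epsilon pz}\sum_ny_n(z+1)^{-n-1}$, with $\epsilon=\pm1$, into (2.4). This gives

$$L_ny_{n-1}+(D_n-\lambda)y_n+G_{n+1}y_{n+1}=0,\tag{6.1}$$

$$L_n=2n(m-n),\qquad G_n=\sigma-2\epsilon pn,\qquad D_n=n(n+1)+2\epsilon p(2n+1-m)-\sigma.$$

For arbitrary $z>-1$, $z\neq1$, define

$$H_n=\frac{L_n+L_{n+1}}{2(z+1)}+\frac{z+1}2(G_n+G_{n+1}).$$

Completing the square in $n$ yields the identity

$$D_n+H_n=\hat U(z)+\frac{z-1}{z+1}\Big[n+\frac12+\frac m{z-1}-\epsilon p(z+1)\Big]^2.\tag{6.2}$$

Suppose that the $L_n$ and $G_n$ concerned are all nonnegative or all nonpositive. Put $\tilde y_n=h_ny_n$ with $h_n/h_{n-1}=(G_n/L_n)^{1/2}$, which makes (6.1) symmetric. At an index where $|\tilde y_n|$ attains a positive maximum, (6.1) and the arithmetic–geometric mean inequality give

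$$|\lambda-D_n|\le(L_nG_n)^{1/2}+(L_{n+1}G_{n+1})^{1/2}\le|H_n|.\tag{6.3}$$

**The factor $\delta_-$.** If $\delta_-=0$, then $m\ge1$, and there is a solution with a pole of order $m$ at $-1$ and no logarithm. Expand it with $\epsilon=-1$. Then $y_m=0$ and $y_{m-1}\ne0$. Since $L_0=0$, the equations (6.1) with $0\le n\le m-1$ form a closed system.

In this system $L_n,G_n\ge0$, so $H_n\ge0$. Hence (6.2) and (6.3) give $\lambda\le\hat U(z)<U(z)$ for all $|z|<1$. This contradicts (2.3a).

**The factor $S$.** If $S=0$, then (4.3) shows that $(z-1)^m(-z-1)^{\mu+1}e^{-pz}\chi$ is single-valued near infinity. It is also bounded there. Thus $\chi$ has a convergent expansion with $\epsilon=1$ and $n=\mu,\mu+1,\dots$, and the $y_n$ grow at most geometrically.

Since $G_n/L_n\to0$, we have $\tilde y_n\to0$, so a maximum exists. Since $\mu>m$, we have $L_n,G_n\le0$ and $H_n\le0$. Hence (6.2) and (6.3) give $\lambda\ge\hat U(z)$ for all $z>1$. This contradicts (2.3b).

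**The factors $\delta_+$ and $\{\varphi_+,\psi\}$ in cases I and II.** For $Z_1=Z_2$ the symmetry $z\to-z$ shows that they are nonzero. For $Z_1\ne Z_2$ we take $C\le\frac14$. Since $P>0$ on $z\ge1$, the analogue of (5.1) together with (2.2) then gives $\{\varphi_+,\psi\}\ne0$. Only the explicit polynomial $\delta_+$ remains, and it equals $\frac12$ for $m=0$.

## 7. Accuracy of the summed quantization conditions

Let $\Phi(p,\lambda)\in\mathbb R^2$ consist of the differences between the two sides of the $\eta$- and $\xi$-conditions. Let $\Phi_N$ be obtained by replacing each $F$ by $F_N$. The function $\Phi_N$ is continuous. By (3.10), $|\Phi_N-\Phi|\le\varepsilon_N=Me^{-c\ln^2N}$ locally uniformly.

By sec. 6, the components of $\Phi$ are $\{\varphi_+,\varphi_-\}$ and $\{\varphi_+,\psi\}$ multiplied by continuous nonvanishing factors. At a bound state with eigenfunctions $X_\eta$ and $X_\xi$, Green's formula shows that their gradients with respect to $(\lambda,p^2)$ are nonzero multiples of

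$$\Big(\int_{-1}^1X_\eta^2\,dz,\ -\int_{-1}^1(1-z^2)X_\eta^2\,dz\Big)\qquad\text{and}\qquad\Big(\int_1^\infty X_\xi^2\,dz,\ \int_1^\infty(z^2-1)X_\xi^2\,dz\Big).$$

These vectors are independent, since their slopes have opposite signs. The Jacobian matrix $\Phi'$ at the bound state is therefore invertible.

For large $N$ the map $x\mapsto x-(\Phi')^{-1}\Phi_N(x)$ sends a disc of radius $O(\varepsilon_N)$ about the bound state into itself. By Brouwer's theorem, $\Phi_N$ has a zero in this disc. Invertibility of $\Phi'$ also shows that every zero of $\Phi_N$ in a small fixed neighbourhood is within $O(\varepsilon_N)$ of the bound state. We have thus proved the following result.

> **Theorem.** Let $Z_1=Z_2$, and let $r_{12}>0$, $m$, $C$ and $\tilde C$ be given. Let $\mathcal D$ be the open set of admissible pairs $(p,\lambda)$ for which the $\eta$-equation belongs to case I or II and the $\xi$-equation to case III or IV. Form $F_N$ from the coefficients (4.2) or (5.5) and the weights (3.6), (3.9), using the conjugate weights in cases II and III.
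>
> 1. The sequences $F_N$ converge locally uniformly in $\mathcal D$, with error $O(e^{-c\ln^2N})$.
> 2. A point of $\mathcal D$ is a bound state if and only if the limits $F$ satisfy (4.4) and the $\xi$-condition in (5.7).
> 3. For each bound state in $\mathcal D$ and all large $N$, the conditions with $F_N$ in place of $F$ have a solution $E_N,A'_N$ such that
> $$|E_N-E|+|A_N'-A'|\le Me^{-c\ln^2N}.$$
> Every limit point in $\mathcal D$ of solutions of the truncated conditions is a bound state.
> 4. Every bound state lies in $\mathcal D$ for all $C,\tilde C\in(0,\frac14]$, apart from at most two values of each.
>
> For $Z_1\ne Z_2$ the $\eta$-equation may belong to any of the four cases, and the corresponding $\eta$-condition is used. With $C\le\frac14$ the same statements hold, except at points of cases I and II where $\delta_+(1)=0$. There are no such points when $m=0$.

Larger values of $C$ and $\tilde C$, such as those near $\frac12$ used in [2], are covered for $Z_1=Z_2$ whenever the zeros have the stated configurations. If $\theta$ is kept at a sufficiently small fixed value, (3.8) improves the error to $O(\exp(-c_\theta N^{\theta/5}))$.

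The weights cannot be omitted. Consider case I with $Z_1=Z_2$ and large real $\kappa$. The Plücker identity for $\psi,\bar\psi,\chi,\bar\chi$ and (3.11) give

$$|\{\psi,\chi\}|^2\big(|d|^2-1\big)=-4\pi^2\delta_+\delta_-\{\varphi_+,\psi\}^2\{\varphi_-,\chi\}^2>0.$$

Here all $\Omega_n$ are purely imaginary. If $\sum\Omega_n$ converged, the series (4.2) would converge to its Borel sum $f$ for large $\kappa$, and (4.1) would give $|d|=1$. The unweighted subbarrier series therefore diverges for every choice of $C$.

Three limitations should be noted. The constants $M$ and $c$ depend on the state and on $r_{12}$, although the weights do not. At the exceptional points for unequal charges and $m\neq0$, only the convergence of $F_N$ and the necessity of the conditions have been proved. Finally, the weights were chosen for generality rather than speed. We report no numerical calculations and claim no computational advantage over continued fractions.
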